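\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title{On the size of universal knot diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Even-Zohar, Hass, Linial and Nowik showed that a single plane curve with $O(n^2)$ double points yields every knot of crossing number at most $n$, by a suitable choice of over- and under-crossings. We prove that the exponent cannot be lowered: any such curve has at least $n^{2-o(1)}$ double points. More generally, if $2^q$ curves may be used, where $0\le q\le n$, then $n^{3+o(1)}/(n+q^2)$ double points per curve are necessary and sufficient.
\end{abstract}
\maketitle

\section{Introduction}
A closed plane curve \emph{carries} a knot if its double points can be turned into crossings so as to give a diagram of that knot. Several very thin families of curves are known to carry all knots. Examples are the shadows of toric braids \cite{La,Ma} (see also \cite{Ta}), the star polygons obtained from petal projections \cite{Ad}, and the potholder curves \cite{EHLN19}. To compare such families, Even-Zohar, Hass, Linial and Nowik \cite{EHLN19} call a set of curves \emph{$f$-efficient} if its members with at most $x$ double points carry all knots of crossing number at most $f(x)$. They showed that the star polygons, and also a sequence of billiard curves, have efficiency of order $\sqrt x$. In particular, one star polygon with $O(n^2)$ double points carries all knots of crossing number at most $n$ \cite{EHLN18,EHLN19}. This leaves the problem of how small such a universal curve can be, and whether some other sequence of curves has efficiency close to linear. The same issue underlies the study of knot fertility \cite{Ca,It}. As far as we know, no superlinear lower bound was available.

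We show that a curve which carries all prime knots of crossing number at most $n$ has at least $n^{2-o(1)}$ double points, so that the exponent achieved by the star polygons is optimal. We also find the exponent when many curves are allowed. With $2^{n^\beta}$ curves the optimal size is $n^{2+o(1)}$ for $0\le\beta\le 1/2$, and $n^{3-2\beta+o(1)}$ for $1/2\le\beta\le 1$. The difficulty in the lower bound is that it has to account for all the diagrams of a knot, including those far from minimal. We overcome it by associating with each word a knot, every diagram of which visits the regions of a certain decomposition in the order prescribed by the word.

Two sections follow. Section 2 fixes the terminology, describes how a curve is cut into regions, and lists the facts on trees that we need. Section 3 contains the construction of the knots, the main theorem and its proof.

\section{Preliminaries on words, shadows and trees}
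We work in the PL category. All constants, including those implied by $O(\cdot)$, are absolute. The crossing number of a knot $K$ is denoted by $c(K)$.

For two words we write $\alpha\preceq\beta$ if $\alpha$ is obtained from $\beta$ by deleting letters. A word $w=w_1\cdots w_m$ is a \emph{pattern} of a word $V$ if $f(w_1)\cdots f(w_m)\preceq V$ for some map $f$ between their alphabets, not necessarily injective. The length of $V$ is $|V|$. Its \emph{weight} $\|V\|$ is the sum of the squares of the multiplicities of its letters, that is, the number of ordered pairs of positions holding the same letter.

A \emph{shadow} is a closed curve $S$ in $S^2$ whose only singularities are finitely many transverse double points, called crossings. A \emph{system of circles} for $S$ is a non-empty finite family of disjoint simple closed curves, each of which meets $S$, transversally and away from the crossings. The intersection points are the \emph{punctures}. The circles cut $S^2$ into \emph{regions}, and the punctures cut the parametrised curve into \emph{strands}. Going once around $S$ and recording the region of each strand, we obtain a word $V$, the \emph{itinerary}.

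We shall use the following observation twice. Let $P$ be a compact connected planar surface containing finitely many disjoint properly embedded arcs. Then the boundary circles of $P$ can be connected, in the pattern of a tree, by disjoint \emph{joining arcs} that miss the given arcs. By cutting and induction it suffices to join two different circles. If a given arc does so, take a parallel copy. Otherwise attach each given arc to the circle containing its ends. Take a path between two of the resulting disjoint sets whose interior misses all of them, and prolong it alongside the arcs until it reaches the circles.

The next lemma is a form of the usual recursive division of a planar graph, cf.\ \cite{Fr}.

\begin{lemma}\label{circles}
Let $S$ be a shadow with $N$ crossings and let $1\le s<N$. There is a system of circles with at most $s$ crossings in each region whose itinerary satisfies
\[
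|V|=O\big(N\log^2N/\sqrt s\big),\qquad \|V\|=O(N\log^3N).
\]
If $s=1$, each region containing a crossing is a small disc around it.
\end{lemma}
\begin{proof}
By \cite{LT}, the vertices of a planar graph of order $t$ can be divided into three sets, of sizes at most $2t/3$, $2t/3$ and $\sqrt{8t}$, with no edge between the first two. Since $S$ is $4$-valent, any set $A$ of at least two crossings can therefore be split into two parts of size at most $3|A|/4$ joined by $e(A)=O(\sqrt{|A|})$ edges. Starting from the set of all crossings, split every set that has more than $s$ elements. The recursion has depth $O(\log N)$, and the sets of a given depth are disjoint. Hence it produces $O(N\log N/s)$ sets, and summing over the sets $B$ that are split we get
\[
\sum_B e(B)=O(N\log N/\sqrt s),\qquad \sum_B e(B)^2=O(N\log N).
\]

For each set $A$ take a regular neighbourhood $U_A$ of the subgraph induced on $A$, or just a small disc if $|A|=1$. Choose these so that the neighbourhoods of the two parts of $A$ are disjoint and lie in the interior of $U_A$. Our circles are the boundary components of all the $U_A$. Those without punctures bound discs that miss $S$, and we discard them.

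Let $b(A)$ be the number of punctures on $\partial U_A$. Then $b(A)\le 4+\sum_B e_B(A)$, where $B$ runs over the ancestors of $A$ and $e_B(A)$ counts the edges cut in the splitting of $B$ that have an end in $A$. For fixed $B$, the sum of $e_B(A)$ over the sets $A$ of one depth is at most $2e(B)$. It follows that $\sum_A b(A)=O(N\log^2N/\sqrt s)$ and, by the Cauchy--Schwarz inequality, that $\sum_A b(A)^2=O(N\log^3N)$. Finally, if $A$ is split into $A'$ and $A''$, the regions in $U_A\setminus(U_{A'}\cup U_{A''})$ contain $(b(A)+b(A')+b(A''))/2$ strands altogether. If $A$ is not split, $U_A$ contains $b(A)/2$ strands.
\end{proof}

Now let a free group $F$ act freely on a simplicial tree $T$ with edges of length one. The \emph{label} of a segment $[p,p']$ is the word formed by the oriented edges of the graph $T/F$ over which it passes. An element $g\ne1$ translates its axis $A(g)$ by a distance $|g|\geq 1$. A \emph{period} of $g$ is the label of $[p,gp]$ for a vertex $p\in A(g)$. Up to cyclic rotation it depends only on the conjugacy class of $g$. The following facts are standard, see \cite{CM}.
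\begin{itemize}
\item[(T1)] The segment $[p_0,p_r]$ is a concatenation of possibly trivial subsegments of $[p_0,p_1],\dots,[p_{r-1},p_r]$, in this order and with these orientations. It contains every edge that this broken path crosses exactly once.
\item[(T2)] If $p'$ is the projection of $p$ to $A(g)$, then $[p,gp]$ is the concatenation of $[p,p']$, $[p',gp']$ and $[gp',gp]$.
\item[(T3)] If $a$ and $b$ do not commute, then $A(a)\cap A(b)$ has length less than $|a|+|b|$.
\item[(T4)] If $A(a)$ and $A(b)$ are at distance $\delta>0$, then $|ab|=|a|+|b|+2\delta$.
\end{itemize}

\section{Main result}
The theorem requires some preparation. We first encode a word in an element of a free group, in such a way that the word can be read off in every free action on a tree (Lemmas \ref{sandwich}--\ref{rigid}). We then transfer this property to knots (Lemmas \ref{unknot} and \ref{force}) and find words that are not patterns of any given itinerary of small weight (Lemma \ref{random}). The upper bound rests on Lemma \ref{upper}.

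\begin{lemma}\label{sandwich}
Let $a,c\in F$ with $a\neq1$, and let $o$ be a vertex of $A(a)$. Suppose that each of $[o,co]$ and $[o,c^{-1}o]$ meets $A(a)$ in length at most $D|a|$, where $D$ is an integer. If $t\ge D+3$, then $g=a^tca^t$ is non-trivial, $o\in A(g)$, and $[o,go]$ begins with $[o,a^{t-D-2}o]$.
\end{lemma}
\begin{proof}
If $c$ commutes with $a$, it translates $A(a)$ by at most $D|a|$ and the claim is clear. Otherwise $a$ and $cac^{-1}$ do not commute. Consider the broken path through $o$, $a^to$, $a^tco$, $go$. Its first segment shares at most $D|a|$ edges with the second and, by (T3), fewer than $2|a|$ with the third. By (T1), $[o,go]$ begins with $[o,a^{t-D-2}o]$. For the same reason $[o,g^{-1}o]$ begins with $[o,a^{-1}o]$. These two segments leave $o$ along different edges, so $o\in A(g)$.
\end{proof}

The auxiliary element $v$ in the next proof plays the role of a filling element in the sense of \cite{KL}.

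\begin{lemma}\label{test}
Let $F_5$ be free on a set $X$ of five letters. There are $u\in F_5\setminus\{1\}$ and a constant $C$ with the following property. For every free action of $F_5$ on a tree there is a vertex $o\in A(u)$ such that, if $\pi$ is the label of $[o,uo]$, then the label of $[o,xo]$ is $\preceq\pi^C$ for all $x\in X\cup X^{-1}$.
\end{lemma}
\begin{proof}
For non-commuting $a,b$ put $a*b=a^{10}b^{10}$. We claim that some vertex is moved at most $|a*b|$ by both $a$ and $b$. If their axes are disjoint, this follows from (T2) and (T4). Otherwise take a common vertex of the axes and suppose that $|a|\ge|b|$, the other case being symmetric. By (T3), Lemma \ref{sandwich} applies with $c=b^{10}$, $D=2$, $t=5$, and gives $|a*b|=|a^5b^{10}a^5|\ge|a|$. This proves the claim. In particular $|a*b|\ge\max(|a|,|b|)$.

Let $f_1,\dots,f_{10}$ be the elements $x*x'$, one for each pair of letters of $X$, and put
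\[
v=(\cdots((f_1*f_2)*f_3)\cdots)*f_{10}.
\]
At each stage we combine positive words that involve different sets of letters, so they do not commute. Likewise $v$ commutes with no $x\in X$. By the claim, the five subtrees spanned by the sets $\{p: d(p,xp)\le|v|\}$ meet pairwise. Hence they have a common vertex $p$. Let $D-1$ be the word length of $v$ and let $o$ be the projection of $p$ to $A(v)$. Then $2d(p,o)\le d(p,vp)\le(D-1)|v|$, so $d(o,xo)\le D|v|$ for $x\in X$.

Put $t=D+3$ and $g_x=v^txv^t$. By Lemma \ref{sandwich} we have $o\in A(g_x)$ and $|v|\le|g_x|\le3t|v|$. With $r=3t+2$ define
\[
u'=\prod_{x\in X}v^{2r}g_x^{2r}v^{-2r}g_x^{-2r},\qquad u=v^{-r}u'v^r .
\]
Consider the bi-infinite $u'$-invariant broken path through $o$ that has one segment for each of the powers in this product. By (T3), consecutive segments overlap in length less than $(3t+1)|v|$. Removing the overlaps therefore leaves a line, which is $A(u')$, and the two middle periods of each segment remain on it. Thus $o\in A(u)$, and $\pi$ contains the label of $[o,go]$ for every $g\in\{v^{\pm1},g_x^{\pm1}\}$. Since $x=v^{-t}g_xv^{-t}$, (T1) gives the lemma with $C=2t+1$. Neither $u$ nor $C$ depends on the action.
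\end{proof}

Applying Lemma \ref{test} to the Cayley tree, we see that the cyclically reduced form of $u$ involves all five letters.

Let $w=w_1\cdots w_m$ be a word with $m\ge3$, whose indices we read modulo $m$. Let $F_w$ be the free group with a generator $x_\alpha$ for each letter $\alpha$ occurring in $w$, and two further generators $y_i,z_i$ for each index $i$. We set
\[
u_i=u(y_i,z_i,x_{w_i},y_{i+1},z_{i+1}),\qquad \omega=u_1^k u_2^k\cdots u_m^k .
\]
For $i\ne j$ the cyclically reduced forms of $u_i$ and $u_j$ involve different sets of generators. Hence no conjugate of $u_i$ commutes with a conjugate of $u_j$.

\begin{lemma}\label{rigid}
There are a constant $C$ and an exponent $k=O(\log m)$, depending only on $m$, such that $\omega\neq1$ and the following holds. For every free action of $F_w$ on a tree $T$ there are oriented edges $e_\alpha$ of $T/F_w$ with
\[
e_{w_1}e_{w_1}\,e_{w_2}e_{w_2}\cdots e_{w_m}e_{w_m}\preceq\pi^C,
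\]
where $\pi$ is a period of $\omega$.
\end{lemma}
\begin{proof}
We take $D=\lceil C_2\log m\rceil$ and $k=4C_1D$. The integer $C_1$ is chosen large first, and then $C_2$ is chosen large in terms of $C_1$. The implied constants in Steps 1 and 2 depend on neither.

\smallskip\noindent
\textbf{Step 1}: \emph{Base points.} Apply Lemma \ref{test} to the subgroup generated by the five generators in $u_i$. Let $o_i\in A(u_i)$ be the resulting vertex, let $\pi_i$ be the label of $[o_i,u_io_i]$ in $T/F_w$, and let $\lambda_i=|u_i|$. Call a segment \emph{$r$-short for $i$} if its labels in both directions are $\preceq\pi_i^r$. Such a segment has length at most $r\lambda_i$. The property passes to translates and subsegments, and by (T1) the parameter $r$ is subadditive along broken paths. The segment $[o_i,xo_i]$ is $O(1)$-short for $i$ whenever $x$ is one of the five generators, and hence so is $[o_i,u_io_i]$.

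Let $e_\alpha$ be any oriented edge in a period of $x_\alpha$. By (T2), $e_{w_i}$ occurs in the label of $[o_i,x_{w_i}o_i]$, and so in $\pi_i$. It is thus enough to prove
\begin{equation}\label{goal}
\pi_1^2\pi_2^2\cdots\pi_m^2\preceq\pi^{O(1)} .
\end{equation}
A cyclic shift of the indices affects only the constant in \eqref{goal}, so we may assume that $\lambda_m$ is the largest of the $\lambda_i$.

Write $\{y_i,z_i\}=\{a,b\}$ with $|a|\ge|b|$, and let $p_i$ be a vertex of $A(a)$ closest to $A(b)$. Given a vertex $o$, let $o_a,o_b$ be its projections to the two axes, and let $o'$ be the projection of $o_b$ to $A(a)$. Then $o'\in[o_b,o_a]\subset[o,o_a]\cup[o,o_b]$, so $[o,o']$ is contained in $[o,ao]$ or in $[o,bo]$. If the axes are disjoint, then $o'=p_i$. If they meet, both $o'$ and $p_i$ lie in their intersection, and by (T3) the segment $[o',p_i]$ is covered by three translates of $[o_a,ao_a]\subset[o,ao]$. We apply this to $o=o_{i-1}$ and $o=o_i$. It gives an integer constant $C_0$ such that, for all $i$,
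\[
[p_i,o_i]\ \text{ and }\ [o_i,p_{i+1}]\ \text{ are $C_0$-short for $i$.}
\]

For $1\le i\le m$ put $c_i=u_1^k\cdots u_{i-1}^k$ and $P_i=c_ip_i$. For $i<m$ the \emph{side} $\sigma_i$ is the segment $[P_i,P_{i+1}]=c_i[p_i,u_i^kp_{i+1}]$. By (T1) it consists of two \emph{ends}, which are $C_0$-short for $i$, and a \emph{core} between them. The core is a positively oriented subsegment of $c_iA(u_i)$ of length between $(k-2C_0)\lambda_i$ and $k\lambda_i$. Thus $\sigma_i$ has length at most $2k\lambda_i$, and for $r\ge1$ each of its subsegments of length at most $r\lambda_i$ is $O(r)$-short for $i$.

\smallskip\noindent
\textbf{Step 2}: \emph{Cancellation between the sides.} For an interval $I=\{i,\dots,j-1\}\subset\{1,\dots,m-1\}$ let $\gamma_I=[P_i,P_j]$. We prove three statements by induction on the size of $I$. They are trivial when $I$ is empty.
\begin{itemize}
\item[(a)] The length of $\gamma_I$ is at least $\frac k2\sum_{i\in I}\lambda_i$.
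\item[(b)] The ordered product $\prod_{i\in I}\pi_i^2$ is $\preceq$ the label of $\gamma_I$.
\item[(c)] If $l\in\{1,\dots,m\}\setminus I$ and $\lambda_l\ge\lambda_i$ for all $i\in I$, then $\gamma_I$ meets every translate of $A(u_l)$ in length less than $D\lambda_l$.
\end{itemize}

Choose $l\in I$ with $\lambda_l$ maximal, and let $I'$ and $I''$ be the parts of $I$ before and after $l$. Let $\alpha$ be the final segment of $\gamma_{I'}$ that overlaps $\sigma_l$, and $\beta$ the initial segment of $\gamma_{I''}$ that overlaps $\sigma_l$. By (c) for $I'$ and $I''$, both have length less than $(C_0+D)\lambda_l$. So $\gamma_I$ consists of $\gamma_{I'}$ without $\alpha$, a middle part of $\sigma_l$, and $\gamma_{I''}$ without $\beta$. Its length exceeds the sum of the lengths of $\gamma_{I'}$ and $\gamma_{I''}$ by at least $(k-6C_0-4D)\lambda_l\ge k\lambda_l/2$, which gives (a). The label of the middle part contains $\pi_l^{k/2}$, while $\alpha$ and $\beta$ are $O(D)$-short for $l$. As $C_1$ is large, the middle part contains as a subsequence the label of $\alpha$, followed by $\pi_l^2$, followed by the label of $\beta$. This gives (b).

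Suppose that (c) fails for $I$ and some $l\notin I$. Put $\lambda=\lambda_l$, and let $\tau\subset\gamma_I$ be a segment of length $D\lambda$ on the axis of a conjugate $g$ of $u_l$. By induction $\tau$ is not contained in $\gamma_{I'}$ for any proper subinterval $I'$. Hence it meets both the first and the last side of $I$, and $\gamma_I$ has length at most $(4k+D)\lambda\le5k\lambda$. By (a),
\[
\sum_{i\in I}\lambda_i\le10\lambda .
\]
The sides $\sigma_i$, $i\in I$, cover $\tau$. Those with $\lambda_i<\lambda/(km)$ have total length at most $2\lambda$, and the ends of the others have total length at most $20C_0\lambda$. For each of these other sides let $\tau_i$ be the intersection of its core with $\tau$. It is shorter than $2\lambda$ by (T3). Trim $2\lambda_i$ edges from each end of $\tau_i$ and call the remainder, which may be empty, $\tau_i'$. At most $40\lambda$ edges are trimmed in total.

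Suppose that $i\ne j$ and $\lambda_i\le\lambda_j\le2\lambda_i$. If a power $g^r$ took an edge of $\tau_i'$ to an edge of $\tau'_j$, then $g^r\tau_i$ and $\tau_j$, which both lie on $A(g)$, would overlap in length at least $4\lambda_i>\lambda_i+\lambda_j$. This contradicts (T3). So among the indices for which $\lambda_i$ lies in one dyadic range, each of the $\lambda$ orbits of $\langle g\rangle$ on the edges of $A(g)$ meets at most one $\tau_i'$, and in at most two edges. These $\tau_i'$ therefore have total length at most $2\lambda$. Adding everything up,
\[
D\le 42+20C_0+2\big(\log_2(km)+1\big).
\]
This is false when $C_2$ is large, and (c) follows.

\smallskip\noindent
\textbf{Step 3}: \emph{Closing up.} Let $o=o_m$, $c=c_m$ and $I=\{1,\dots,m-1\}$, so that $\gamma_I=[p_1,cp_m]$. The segments $[o,p_1]$ and $[p_m,o]$ are $C_0$-short for $m$. By (c), the segment $[o,co]$ meets each translate of $A(u_m)$ in length at most $(D+2C_0)\lambda_m$, and so does its translate $[c^{-1}o,o]$. Apply Lemma \ref{sandwich} with $t=k/2$. The conjugate $\omega'=u_m^tcu_m^t$ of $\omega$ is non-trivial, and the label $\pi$ of $[o,\omega'o]$ is a period that begins with $\pi_m^{k/4}$.

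In the broken path through $p_1$, $u_m^{-t}o$, $cu_m^to$, $cp_m$, the middle segment has label $\pi$ and the other two are $O(k)$-short for $m$. By (b) and (T1),
\[
\pi_1^2\cdots\pi_{m-1}^2\pi_m^2\preceq\pi_m^{O(k)}\,\pi\,\pi_m^{O(k)}\preceq\pi^{O(1)},
\]
which is \eqref{goal}.
\end{proof}

We turn to knots. A box in $\mathbb R^3$ from which a trefoil-knotted tunnel has been drilled is a copy of the trefoil exterior.

\begin{lemma}\label{unknot}
Let $E_1,\dots,E_r\subset S^3$ be disjoint copies of the trefoil exterior, and let $M$ be the closure of their complement. A simple closed curve in $M$ that is unknotted in $S^3$ is null-homotopic in $M$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. Push the curve $\ell$ into the interior of $M$, and let $Y$ be its exterior in $M$. Suppose that $Y$ is irreducible. It has at least two boundary tori, so it is not a solid torus and its boundary is incompressible. Then $\pi_1(E_1)$ embeds in $\pi_1(S^3\setminus\ell)=\mathbb Z$, which is absurd.

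Hence some sphere in $Y$ bounds no ball in $Y$. The ball $B\subset S^3\setminus\ell$ that it bounds contains at least one $E_j$. By induction $\ell$ is null-homotopic in $M\cup B$. Removing an open ball does not change the fundamental group, so $\ell$ is null-homotopic in $(M\cup B)\setminus\operatorname{int}B\subset M$.
\end{proof}

Suppose that the letters of $w=w_1\cdots w_m$ are leaves of a finite tree $\Theta$. For a node $Q$ of $\Theta$ let $L(Q)$ be the number of indices $i$ modulo $m$ for which $Q$ lies on the path from $w_i$ to $w_{i+1}$. We set
\[
\cost(w)=\sum_QL(Q)^2 .
\]
The next proof uses the Reeb graph of a submanifold of $S^3$ swept out by spheres. For knotted solid tori such graphs were used in \cite{SS,GL} to study the width of satellites. Sphere decompositions obtained from diagrams appear in \cite{dM}, and the layout along a tree resembles the tree of meshes of \cite{Le}.

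\begin{lemma}\label{force}
There is a constant $C$ with the following property. For each word $w$ of length $m\ge3$ in the leaves of a finite tree there is a prime knot $K_w$ such that
\begin{enumerate}
\item $c(K_w)=O(\cost(w)\log^2m)$;
\item if a shadow $S$ carries $K_w$, and $V$ is the itinerary given by Lemma \ref{circles} with $s=1$, then $w$ is a pattern of $(V\overline V)^C$, where $\overline V$ is $V$ read backwards.
\end{enumerate}
\end{lemma}
\begin{proof}
Embed the tree in the plane and thicken it, with a convex disc for each node and a straight band for each edge. For each generator of $F_w$ take a small box with a trefoil-knotted tunnel. Place the boxes of $x_{w_i}$, $y_i$ and $z_i$ over the disc of the leaf $w_i$, so that all the boxes have disjoint projections. Let $M$ be the closure of the complement of the drilled boxes. It is a punctured $3$-sphere with a $1$-handle for each tunnel, so $\pi_1(M)=F_w$.

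Let $K'\subset M$ be a knot that runs through the tunnels as dictated by the word $\omega$ of Lemma \ref{rigid}. Its part corresponding to $u_i^k$ can be drawn over the thickened path from $w_i$ to $w_{i+1}$, with $O(k)$ straight segments over each disc and each band. In general position there are then $O(k^2L(Q)^2)$ crossings over the disc of $Q$, and likewise over the band from $Q$ towards a fixed root. Thus $c(K')=O(k^2\cost(w))$. Since $\omega\ne1$, the knot $K'$ is non-trivial by Lemma \ref{unknot}. Let $K_w\subset M$ be the $2$-cable of $K'$ obtained by doubling the diagram and adding one crossing. It is prime, as is every cable of a non-trivial knot \cite{Sch}. It satisfies (1) and represents the conjugacy class of $\omega^2$.

Now let $S$ carry $K_w$. After an ambient isotopy, which we also apply to $M$, the knot runs along $S$ in the equator $S^2\subset S^3$, except for small bumps at the crossings. Extend the circles of Lemma \ref{circles} to disjoint spheres, each meeting $S^2$ in its circle. They cut $S^3$ into \emph{chambers}, one for each region. In each region without crossings choose joining arcs that miss $S$. Let $Z$ be the union of all the spheres and joining arcs. Each joining arc separates $Z$, so every simple closed curve in $Z$ lies on one of the spheres.

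Remove an open regular neighbourhood of $Z$. What is left of a chamber is bounded by a single sphere, so it is a ball. It meets $S^2$ in a disc. It meets $K_w$ either in disjoint arcs on that disc or in two arcs with one crossing, hence in a trivial tangle. Using the collar coordinate on the neighbourhood of $Z$ and a radial coordinate on each ball, we obtain a PL function $\eta\colon S^3\to[0,1]$ such that:
\begin{itemize}
\item $\eta^{-1}(0)=Z$, the set $\eta^{-1}(1)$ is finite, and every other level consists of one sphere in each chamber;
\item along each strand, $\eta$ first increases strictly and then decreases strictly.
\end{itemize}
In particular, every simple closed curve in a level of $\eta$ is unknotted.

Triangulate $S^3$ and subdivide $[0,1]$ so that $\eta$ is simplicial and $M$ and $K_w$ are subcomplexes. Let $R$ be the Reeb graph of $\eta|_M$. Its vertices are the components of the preimages in $M$ of the subdivision points, and its edges are the components of the preimages of the open subintervals. By van Kampen's theorem the natural map $\pi_1(M)\to\pi_1(R)$ is onto, and its kernel is normally generated by simple closed curves in levels of $\eta$. These are null-homotopic in $M$ by Lemma \ref{unknot}. Hence $\pi_1(R)=F_w$, and $F_w$ acts freely on the universal cover of $R$ with quotient $R$.

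The knot $K_w$, traversed from a puncture, maps to a closed edge path $W$ in $R$. The cyclic reduction of $W$ is a period of $\omega^2$. So Lemma \ref{rigid} gives oriented edges $e_\alpha$ of $R$ with
\[
e_{w_1}e_{w_1}\cdots e_{w_m}e_{w_m}\preceq W^{O(1)}.
\]
Each edge of $R$ is a connected subset of $S^3\setminus Z$, so it lies in one chamber. Let $f(\alpha)$ be the region corresponding to the chamber of $e_\alpha$. A strand passes through a given oriented edge at most once, because it crosses each level at most once in each direction. So the two copies of $e_{w_i}$ are read on different strands of the repeated knot. The first copies, for $i=1,\dots,m$, are therefore read on distinct strands in increasing order, and these strands lie in the regions $f(w_1),\dots,f(w_m)$. Allowing for the two orientations of $S$, we obtain (2).
\end{proof}

Next we construct words of small cost that are difficult to find as patterns.

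\begin{lemma}\label{random}
Let $a\ge2$ and $h,B,\kappa\geq1$ be integers with $\kappa$ dividing $a$, and put $r=a^h$. Let $\mathcal V$ be a set of at most $2^{Br}$ words, each satisfying
\[
|V|\le2^{\kappa/4},\qquad \|V\|<\frac{Br^4}{(8\kappa^2)^h}.
\]
There is a word $w$ of length $2Br^2$ in the leaves of a finite tree, with $\cost(w)=O(a^2hBr^2)$, that is not a pattern of any $V\in\mathcal V$.
\end{lemma}
\begin{proof}
Take $B$ complete $a^2$-ary trees of depth $h$ and join their roots in a path. For $0\le j\le h$, cut the $2Br^2$ positions into consecutive \emph{intervals of level $j$}, of length $a^{h-j}$. An interval of level $j<h$ has $a$ children of level $j+1$. We assign to each interval of level $j$ a node of depth $j$. The leaves assigned at level $h$ form the word $w$.

At level $0$ each root in turn receives $2r$ consecutive intervals. The first $r$ of these and all their descendants are called \emph{rows}, and the others are called \emph{columns}. Thus there are $n_j=Bra^j$ rows of level $j$. Each interval of positive level receives a \emph{digit} in $\{1,\dots,a^2\}$, which selects a child of the node assigned to its parent. The digits of the rows are independent and uniformly random. The digits of the columns are fixed so that each node of depth $j$ is assigned to exactly $a^{h-j}$ columns. This is possible by induction, since the columns at a node of depth $j-1$ have $a^{h-j+2}$ children to be shared among $a^2$ nodes. In particular, each leaf occurs in exactly one column position.

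We first estimate the cost. Let $Q$ have depth $j$, and let $X_Q$ be the number of rows assigned to it. Apart from the step from $w_m$ to $w_1$, a step counted in $L(Q)$ enters an interval assigned to $Q$, leaves one, or passes between two of its children. Hence $L(Q)\le(a+1)(X_Q+a^{h-j})+1$. Given the value $X'$ at the parent of $Q$, the variable $X_Q$ is binomial with parameters $aX'$ and $a^{-2}$. By induction it has mean $a^{h-j}$ and variance at most $2a^{h-j}$. There are $Ba^{2j}$ nodes of depth $j$, so the expected cost is $O(a^2hBr^2)$. With probability at least $1/2$ the cost is at most twice its expectation.

For $j\ge1$ collect the intervals of level $j$ into \emph{groups} of $\kappa$ consecutive children of the same parent. Given $V\in\mathcal V$, a \emph{placement of level $j$} assigns to these groups $G$ disjoint non-empty intervals $J(G)$ of positions of $V$, in the same order. There are at most $|V|^{4n_j/\kappa}\le2^{n_j}$ such placements. By taking convex hulls, each of them determines placements of all the lower levels, and also an interval $J(I)$ for each $I$ of level $0$.

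Given such a placement, we define for each row $I$ of level at most $j$ a set $\mathcal P(I)$ of pairs $(p,p')$ of positions of $V$. If $I$ has level $0$, it consists of the pairs that hold the same letter and have $p\in J(I)$. If $I$ has parent $I^-$ and belongs to the group $G$, put
\[
\mathcal P^*(I)=\{(p,p')\in \mathcal P(I^-): p\in J(G)\}.
\]
Then $\mathcal P(I)$ consists of the pairs in $\mathcal P^*(I)$ for which $p'\in J(G')$, where $G'$ is some group of columns of the same level that contains an interval with the same digit as $I$.

Fix $V$, a placement of level $j$, and all the digits of levels below $j$. The sets $\mathcal P^*(I)$ of level $j$ are then determined, and $\mathcal P(I)$ depends only on the digit of $I$. A pair in $\mathcal P^*(I)$ belongs to $\mathcal P(I)$ with probability at most $\kappa/a^2$. We read $0/0$ as $0$. By independence and Markov's inequality, the bound
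\begin{equation}\label{shrink}
\prod_{I\text{ a row of level }j}\frac{|\mathcal P(I)|}{|\mathcal P^*(I)|}\le\Big(\frac{8\kappa}{a^2}\Big)^{n_j}
\end{equation}
fails with probability at most $8^{-n_j}$. The probability that it fails for some $V$, some $j$ and some placement is at most
\[
\sum_{j\ge1}2^{Br}\,2^{n_j}\,8^{-n_j}\le\sum_{j\ge1}2^{-n_j}\le\tfrac18 .
\]
So we can fix a word $w$ of cost $O(a^2hBr^2)$ for which \eqref{shrink} always holds.

Suppose that $w$ is a pattern of $V\in\mathcal V$, and let $\varphi$ be the corresponding increasing map of positions. Let $J(G)$ be the convex hull of $\varphi(G)$. If a position $t$ lies in a row $I$, and $t'$ is the column position with the same letter, then $(\varphi(t),\varphi(t'))\in \mathcal P(I)$. Hence the geometric mean $Y_j$ of the numbers $|\mathcal P(I)|$, taken over the rows of level $j$, is at least $1$.

On the other hand, the sets $\mathcal P(I)$ of level $0$ are disjoint, so $Y_0\le\|V\|/(Br)$. The sum of $|\mathcal P^*(I)|$ over the $a$ children of $I^-$ is at most $\kappa|\mathcal P(I^-)|$, so their geometric mean is at most $\kappa|\mathcal P(I^-)|/a$. With \eqref{shrink} this gives $Y_j\le(8\kappa^2/a^3)Y_{j-1}$. Therefore
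\[
1\le Y_h\le\frac{(8\kappa^2)^h\,\|V\|}{Br^4}<1,
\]
a contradiction.
\end{proof}

The last lemma applies a variant of the petal construction \cite{Ad} to each region separately, by way of a book embedding as in \cite{Dy}.

\begin{lemma}\label{upper}
For $1\le s<n$ there is a set of $2^{O(n\log^3n/\sqrt s)}$ shadows, each with $O(ns+n\log^3n)$ crossings, that together carry all knots $K$ with $c(K)\le n$.
\end{lemma}
\begin{proof}
Take an oriented diagram of $K$ with exactly $n$ crossings, adding kinks if needed. Apply Lemma \ref{circles} and number the punctures along the knot. Consider a region with $c\le s$ crossings and $b$ strands. Its chamber is the complement of some balls, which meet $S^2$ in discs that we call \emph{holes}. We shall redraw the tangle in this chamber by an isotopy of $S^3$ in which the balls are carried along as thin coins.

Draw a small disc around each crossing of the region, and connect these discs and the holes by joining arcs that miss the diagram. A regular neighbourhood of their union is a disc $\Delta$. Its boundary $\Lambda$ cuts the strands into disjoint \emph{outer} arcs outside $\Delta$, two arcs through each crossing, and \emph{legs} from $\Lambda$ to the holes. Regard $\Lambda$ as the binding of an open book in which $\Delta$ and its complement in $S^2$ are pages. Push the under-crossing arcs into a \emph{lower} page and the over-crossing arcs into an \emph{upper} page. Insert a short trivial upper arc after each under-crossing arc, and a short trivial lower arc before each over-crossing arc. A strand that passes $j$ times through crossings now reads
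\[
\text{leg},\ \text{outer},\ (\text{lower},\ \text{upper},\ \text{outer})^j,\ \text{leg},
\]
and the tangle meets $\Lambda$ in $2b+6c$ points.

Call a \emph{piece} either an outer, lower or upper arc, or a hole together with its legs. Pieces in the same page are disjoint, so they can be rotated slightly about $\Lambda$ into separate pages in any order. We use the order of their first appearance along the knot. Now make $\Lambda$ a vertical line, oriented upwards as the boundary of $\Delta$, and project along it. Each arc can be opened within a narrow sector so that it projects to an anticlockwise petal. Each hole can be given a quarter turn about the radial direction so that its upper side faces up. Its legs then project to disjoint arcs, in the order of their heights on $\Lambda$.

The only singular point of the projection is the image of $\Lambda$, through which $2b+6c$ arcs pass at different heights. Replacing them near that point by generic straight chords gives a diagram with $O((b+c)^2)$ crossings. Its shadow can be chosen to depend only on the following data: the numbers of the punctures at the ends of each strand, the integer $j$ of each strand, the cyclic order of the punctures on each hole, and the lowest leg of each hole.

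Do this for all the regions, and glue the new diagrams along the circles as the old ones were glued. The homeomorphisms of the chambers fit together, so the result is a diagram of $K$. It has $O(ns+\|V\|)$ crossings, and its shadow is determined by $O(|V|\log n)$ bits. The bounds of Lemma \ref{circles} complete the proof.
\end{proof}

Let $\mu(n,q)$ be the least $N$ for which some set of at most $2^q$ shadows, each with at most $N$ crossings, carries all knots of crossing number at most $n$. Thus $\mu(n,0)$ is the size of the smallest universal curve. We can now state our result.

\begin{theorem*}
There is a constant $C$ such that, for all $n\ge3$ and $0\le q\le n$,
\[
\frac{n^3}{n+q^2}\;e^{-C\sqrt{\log n\,\log\log n}}\ \le\ \mu(n,q)\ \le\ C\,\frac{n^3}{n+q^2}\,\log^6n .
\]
The lower bound holds even if only prime knots have to be carried. In particular $\mu(n,0)=n^{2+o(1)}$.
\end{theorem*}

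For the lower bound we play Lemma \ref{circles} against Lemma \ref{random}. The first says that a shadow with $N$ crossings has an itinerary of weight roughly $N$. The second gives a word of cost roughly $Br^2$ which is a pattern of none of the given itineraries, unless one of them has weight at least roughly $Br^4$. What remains is to choose the parameters.

\begin{proof}
We may assume that $n$ is large.

\smallskip\noindent
\textbf{Lower bound}: Suppose that at most $2^q$ shadows with at most $N$ crossings carry all prime knots of crossing number at most $n$. Put
\[
E=\sqrt{\log n\,\log\log n},\qquad \rho=\frac{n}{\max(\sqrt n,q)},\qquad \kappa=\lceil12\log_2n\rceil,\qquad a=\kappa\lceil e^E\rceil .
\]
It suffices to show that $N\ge n\rho^2e^{-O(E)}$. Since $\rho\le\sqrt n$, we may assume that $N\le n^2$. The torus knots $T(2,t)$ show that $N\ge n-1$. Since $a=e^{O(E)}$, we may therefore also assume that $\rho\ge a^5$.

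Choose $h\ge1$ so that $r=a^h$ satisfies $\rho/a^5<r\le\rho/a^4$, and let $B=\lfloor n/(a^3r^2)\rfloor$. Then $B\ge1$ and
\[
Br\ge\frac{n}{2a^3r}\ge\frac n\rho\ge q,\qquad Br^4\ge\frac{nr^2}{2a^3}\ge\frac{n\rho^2}{2a^{13}} .
\]
Let $\mathcal V$ consist of the words $(V\overline V)^C$ of Lemma \ref{force}, one for each of our shadows that has at least two crossings. There are at most $2^{Br}$ of them. By Lemma \ref{circles} they have length at most $n^3\le2^{\kappa/4}$ and weight $O(N\log^3n)$.

Suppose that all these weights are less than $Br^4/(8\kappa^2)^h$, and let $w$ be the word given by Lemma \ref{random}. Its length is at most $n$, and by Lemma \ref{force}(1)
\[
c(K_w)=O(a^2hBr^2\log^2n)=O(n\log^3n/a).
\]
Thus $c(K_w)\le n$. By Lemma \ref{force}(2) none of our shadows carries the prime knot $K_w$, a contradiction. Hence
\[
\frac{n\rho^2}{2a^{13}(8\kappa^2)^h}=O(N\log^3n).
\]
Since $h\le(\log n)/E$, we have $(8\kappa^2)^h=e^{O(E)}$, and the lower bound follows.

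\smallskip\noindent
\textbf{Upper bound}: Let $C'$ be a large constant. If $q^2\le2C'n\log^6n$, we use the single star polygon with $O(n^2)$ crossings that carries all knots of crossing number at most $n$ \cite{EHLN18,EHLN19}. Otherwise we apply Lemma \ref{upper} with $s=\lceil C'n^2\log^6n/q^2\rceil<n$. It gives at most $2^q$ shadows with $O(n^3\log^6n/q^2)$ crossings each.
\end{proof}

In the terminology of \cite{EHLN19} we obtain the following.

\begin{corollary*}
Let $\mathcal U$ be a set of curves that, for all large $x$, has at most $2^{x^{1/4}}$ members with at most $x$ crossings. If $\mathcal U$ is $f$-efficient, then $f(x)\le x^{1/2+o(1)}$.
\end{corollary*}
\begin{proof}
Let $n=\lfloor f(x)\rfloor$. If $n\ge\sqrt x$, then $x^{1/4}\le\sqrt n$, so $x\ge\mu(n,\sqrt n)\ge n^{2-o(1)}$.
\end{proof}

Our argument determines the exponent of $\mu(n,0)$, but it does not decide whether $\mu(n,0)$ is of order exactly $n^2$. Also, the knots $K_w$ are satellites. It would be interesting to know whether a curve of size $n^{2-\varepsilon}$ can carry all the hyperbolic, or all the alternating, knots of crossing number at most $n$.

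\end{document}
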